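\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.4in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\poly}{\mathrm{poly}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\hgt}{ht}

\begin{document}

\title[Equivariant $K$-homology of loops on a homogeneous space]{The product structure of the equivariant $K$-homology of the based loop space of a homogeneous space}
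\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{equivariant $K$-theory, homogeneous space, based loop space, Pontryagin ring, regular centralizer}
\subjclass[2020]{Primary: 55N15; Secondary: 55P35, 22E67, 57T15}

\begin{abstract}
Let $G$ be a compact connected Lie group and let $H$ be a closed connected subgroup with torsion-free fundamental group. By a theorem of Bott, the homology of $\Omega G$ is torsion-free and concentrated in even degrees. For $\Omega(G/H)$ this fails already when $G/H$ is the $2$-sphere. We prove that Bott's theorem holds for every such $G/H$ once homology is replaced by $H$-equivariant $K$-homology, and we compute the Pontryagin ring $K^H_*(\Omega(G/H))$ from the root data. It is the coordinate ring of the kernel of a homomorphism of commutative group schemes, and it is a local complete intersection over $\Z$ of relative dimension $\rank G$. No prime is inverted, and $G/H$ need not be symmetric or spherical. When $\pi_1(G)$ is also torsion-free and $R(G)\to R(H)$ is onto, we deduce the cup product on $K^0_H(\Omega(G/H))$.
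\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

Let $G$ be a compact connected Lie group, let $H$ be a closed connected subgroup, and let $X=G/H$. Since $H$ fixes the base point of $X$, it acts on the space $\Omega X$ of continuous based loops. When $X$ is a group, written as $(G\times G)/G$, this is the conjugation action on $\Omega G$, and much is known. Bott proved that $H_*(\Omega G)$ is torsion-free and concentrated in even degrees, and he described its product \cite{Bott56,Bott58}. The equivariant $K$-theory and $K$-homology of $\Omega G$ are studied in \cite{KK90,HHH05,BFM05,LSS10,Kum25}. For $G=SU(2)$, Harada, Jeffrey and Selick \cite{HJSa,HJSb} presented the ring $K^*_G(\Omega G)$ as an inverse limit of rings of symmetric polynomials. All of this work uses the fact that $\Omega G$ is built from even-dimensional pieces.

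For a general homogeneous space Bott's theorem is false. The space $\Omega S^2$ has homology in every degree, and the Pontryagin rings of loop spaces of flag manifolds have generators of odd degree \cite{GT10}. The theory of Bott and Samelson \cite{BS58} applies to symmetric spaces, and in general only with coefficients modulo $2$. Equivariant computations have been made recently in connection with relative Langlands duality \cite{BZSV}. Chen, Macerato, Nadler and O'Brien \cite{CMNO} treat $U(2n)/Sp(n)$ in homology with complex coefficients. Devalapurkar \cite{Dev} treats spheres and projective spaces in homology and connective $K$-homology, with small primes inverted, and interprets such rings by means of kernels of homomorphisms between regular centralizer group schemes. His paper is the closest to ours, and the idea that such a kernel should be the answer comes from it; compare also \cite{Tel14}.

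Our purpose is to show that in equivariant $K$-homology Bott's theorem extends to homogeneous spaces, with integer coefficients, and to compute the product. To state the answer we need one ring attached to a root datum. Let $T\subseteq G$ be a maximal torus with cocharacter lattice $\Lambda_G$, and let $Q$ be the fraction field of the representation ring $R(T)$. Write $y^\lambda$ for the element of the group algebra $Q[\Lambda_G]$ given by $\lambda\in\Lambda_G$. Define
\begin{equation}\label{eq:def A}
B_G:=R(T)[\Lambda_G]\Bigl[\frac{y^{\alpha^\vee}-1}{1-e^\alpha}:\ \alpha\text{ a root of }G\Bigr],
\qquad
A_G:=\bigcap_{\hgt\p=1}(B_G)_\p\ \subseteq\ Q[\Lambda_G],
\end{equation}
where $\p$ runs over the height one primes of $R(T)$. This is an integral form of the affine blow-up of Bezrukavnikov, Finkelberg and Mirkovi\'c \cite{BFM05}, and it equals $K^T_0(\Omega G)$ (Proposition~\ref{prop:A}). It has an augmentation $A_G\to R(T)$ with $y^\lambda\mapsto1$. If $S\subseteq T$ is a maximal torus of $H$, there is a unique $R(S)$-algebra homomorphism $A_H\to R(S)\otimes_{R(T)}A_G$ with $y^\lambda\mapsto y^\lambda$.

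We can now state our main result.

\begin{theorem}\label{thm:main}
Let $G$ be a compact connected Lie group and $H$ a closed connected subgroup with $\pi_1(H)$ torsion-free. Let $X=G/H$, and let $S$ and $W$ be a maximal torus and the Weyl group of $H$.
\begin{enumerate}
\item The groups $K_1^H(\Omega X)$ and $K_1^S(\Omega X)$ vanish. The groups $K_0^H(\Omega X)$ and $K_0^S(\Omega X)$ have no $\Z$-torsion.
\item For the Pontryagin product there are ring isomorphisms
\[
K_0^S(\Omega X)\cong\bigl(R(S)\otimes_{R(T)}A_G\bigr)\otimes_{A_H}R(S),
\qquad
K_0^H(\Omega X)\cong K_0^S(\Omega X)^W .
\]
\item Both rings are commutative and finitely generated, and both are local complete intersections over $\Z$ of pure relative dimension $\rank G$.
\item Suppose in addition that $\pi_1(G)$ is torsion-free and that $R(G)\to R(H)$ is onto. Then $\Spec K_0^H(\Omega X)$ is a smooth commutative group scheme over $R(H)$, and
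\[
K^0_H(\Omega X)\cong\Hom_{R(H)}\bigl(K_0^H(\Omega X),R(H)\bigr)
\]
as rings, the product on the right being dual to the group law.
\end{enumerate}
\end{theorem}

If $G$ is simply connected then $\pi_1(H)=\pi_2(X)$, so the theorem applies to every compact simply connected homogeneous space with torsion-free $\pi_2$. For the manifold of complete flags in $\C^n$, with $R(T)=\Z[z_1^{\pm1},\dots,z_n^{\pm1}]$, it gives
\[
K_*^T\bigl(\Omega(U(n)/T)\bigr)\cong
R(T)[a_0,\dots,a_{n-1}]\big/\bigl(a_0+a_1z_i+\dots+a_{n-1}z_i^{n-1}:\ 1\le i\le n\bigr).
\]
Every $a_j$ is an $R(T)$-torsion element, so localization to the $T$-fixed loops sees only the subring $R(T)$.

The theorem has two limitations. The hypothesis on $\pi_1(H)$ cannot be dropped (Example~\ref{ex:Wu}), although for any connected $H$ a version of (1)--(3) holds for a finite cover of $\Omega X$ (Corollary~\ref{cor:cover}). Also, we determine the cup product only in the situation of (4); in general we obtain a spectral sequence for $K_H^*(\Omega X)$. The theorem does pass to free loops: $K^G_*(LX)$ is torsion-free and lies in the parity of $\dim X$ (Corollary~\ref{cor:free}).

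The proof goes as follows. In Section~\ref{sec:loopgroup} we show that $J_G:=\Spec A_G$ is a flat group scheme of finite type over $R(T)$. In Section~\ref{sec:conormal} we show that $J_H$ is smooth in every characteristic, so that its identity section is locally cut out by $\rank H$ equations. The central step is in Section~\ref{sec:kernel}. There we bound the dimension of each fiber of the kernel of the homomorphism from $J_G$ to $J_H$, and conclude that these equations remain a regular sequence on the source. The bar spectral sequence for $\Omega X$ is then concentrated on a single line, and the theorem follows in Section~\ref{sec:proof}. Section~\ref{sec:examples} contains explicit presentations.

\bigskip
\noindent\textbf{Notation and standard facts.}

\begin{itemize}
\item $K_*^H(Y):=\pi_*^H(KU_H\wedge Y_+)$ is the $\Z/2$-graded homology theory represented by equivariant complex $K$-theory \cite{May96}. Spaces are tacitly replaced by weakly equivalent equivariant CW complexes.
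\item For a character $\mu$ of a torus, $e^\mu$ is its class in the representation ring.
\item $Y^C$ is the fixed set of $C$. Groups are acted on by conjugation, so $G^C$ is a centralizer. A subscript $0$ denotes an identity component.
\item For a prime $\p$ of a ring, $k(\p)$ is the residue field and $d(\p)$ is its transcendence degree over the prime field.
\item Suppose that $\pi_1(H)$ is torsion-free. Then the centralizer of each element of $H$ is connected \cite{Bor61}. The ring $R(S)$ is a finite free $R(H)$-module with $R(H)$ as a direct summand \cite{Ste75}. For finite $H$-complexes $Y$ we have $K_H^*(Y)\otimes_{R(H)}R(S)\cong K_S^*(Y)$ \cite{McL79}.
\item The commutative algebra that we use can be found in \cite{Mat86}.
\end{itemize}

\section{Background}\label{sec:background}

We collect here the facts about $K$-homology, loop groups and group schemes on which the later sections depend.

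\subsection{Localization in equivariant $K$-homology}

Let $S$ be a torus with character lattice $M$. For a prime $\p$ of $R(S)=\Z[M]$, set
\[
M_\p:=\{\mu\in M:\ 1-e^\mu\in\p\},\qquad S_\p:=\bigcap_{\mu\in M_\p}\ker\mu .
\]
The set $M_\p$ is a subgroup of $M$, and it consists of exactly those characters which are trivial on $S_\p$. The first part of the next lemma is Segal's localization theorem \cite{Seg68}.

\begin{lemma}\label{lem:localization}
\begin{enumerate}
\item For an $S$-space $Y$, the map $K_*^S(Y^{S_\p})_\p\to K_*^S(Y)_\p$ is an isomorphism.
\item We have $d(\p)\le\dim S_\p$. Consequently $\rank M_\p\le\hgt\p$, with strict inequality if $k(\p)$ has positive characteristic.
\end{enumerate}
\end{lemma}

\begin{proof}
If a closed subgroup $C$ does not contain $S_\p$, some character $\mu\notin M_\p$ is trivial on $C$. Then $1-e^\mu\notin\p$ annihilates $K_*^S(S/C)$. Induction over cells proves (1).

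The field $k(\p)$ is generated by the image of the group $M/M_\p$, which has rank $\dim S_\p$. Hence $d(\p)\le\dim S_\p=\dim S-\rank M_\p$. The height of $\p$ is $\dim S-d(\p)$ in characteristic zero and $\dim S+1-d(\p)$ otherwise, which proves (2).
\end{proof}

\begin{lemma}\label{lem:cyclic}
Let $f:Y\to Y'$ be an $S$-map such that $f^C$ is a weak equivalence for each topologically cyclic closed subgroup $C\subseteq S$. Then $f$ induces an isomorphism on $K_*^S$.
\end{lemma}

\begin{proof}
Geometric fixed points detect equivalences of $S$-spectra and commute with smash products \cite[Ch.~XVI]{May96}. It therefore suffices to show that the geometric $C$-fixed points of $KU$ vanish when $C$ is not topologically cyclic. Their homotopy ring is an $R(C)$-algebra in which $1-e^\mu$ is invertible for every nontrivial character $\mu$ of $C$. Since $C/C_0$ is not cyclic, each of its elements lies in the kernel of a nontrivial character. So the product of the $1-e^\mu$ over the nontrivial characters of $C/C_0$ is zero in $R(C)$, and the homotopy ring is zero.
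\end{proof}

\begin{lemma}\label{lem:descent}
Let $\pi_1(H)$ be torsion-free and let $Y$ be an $H$-space. Then $K_*^H(Y)\otimes_{R(H)}R(S)\cong K_*^S(Y)$. If $K_*^S(Y)$ has no $\Z$-torsion, then $K_*^H(Y)=K_*^S(Y)^W$.
\end{lemma}

\begin{proof}
The corresponding isomorphism in $K$-cohomology extends to finite $H$-spectra. Spanier--Whitehead duality and passage to direct limits give the first statement. Thus $K_*^H(Y)$ is a direct summand of $K_*^S(Y)$. It is contained in the $W$-invariants, and by averaging over $W$ the two agree after tensoring with $\Q$. In the absence of torsion they are equal.
\end{proof}

\subsection{Polynomial loops and Bruhat cells}\label{subsec:cells}

References for this subsection are \cite[Ch.~8]{PS86}, \cite{Kum02} and \cite{Zhu17}. The group $\Omega_\poly G$ of polynomial based loops is the affine Grassmannian of the complexification $G_\C$, and its inclusion in $\Omega G$ is a weak equivalence. Applying this to $(G^C)_0$ for each closed $C\subseteq T$ shows that the inclusion is a weak $T$-equivalence.

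The space $\Omega_\poly G$ is a union of Bruhat cells $V_\nu$, $\nu\in\Lambda_G$. Each $V_\nu$ is a complex representation of $T$ whose weights are roots and whose origin is the loop $\nu$. By the Thom isomorphism, $K_1^T(\Omega G)=0$, and $K_0^T(\Omega G)$ is a free $R(T)$-module with one basis element $b_\nu$ for each cell. We may take for $b_\nu$ any class on the closure $\overline{V_\nu}$ which maps to a generator of $\widetilde K_0^T(S^{V_\nu})$. For the same reason the K\"unneth formula holds for $\Omega G\times Y$, with $Y$ arbitrary, and
\begin{equation}\label{eq:basechange}
K_*^S(\Omega G)=R(S)\otimes_{R(T)}K_*^T(\Omega G)
\end{equation}
for every homomorphism of tori $S\to T$.

For dominant $\lambda$, let $O_\lambda$ be the $G_\C[z]$-orbit of $\lambda$ and $F_\lambda$ its closure. Each $O_\lambda$ is a finite union of cells, and $F_\lambda\smallsetminus O_\lambda$ is a finite union of varieties $F_\mu$ of smaller dimension. If $\lambda=\lambda_1+\dots+\lambda_m$ with each $\lambda_i$ dominant, pointwise multiplication gives a $T$-map
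\begin{equation}\label{eq:convolution}
F_{\lambda_1}\times\dots\times F_{\lambda_m}\longrightarrow F_\lambda .
\end{equation}
Taking partial products identifies the source, as a $T$-space, with a projective variety, the convolution variety. With this structure \eqref{eq:convolution} is a morphism, and it is an isomorphism over $O_\lambda$.

\subsection{Group schemes}\label{subsec:groups}

Let $R$ be a noetherian domain and let $J=\Spec A$ be a flat affine group scheme of finite type over $R$. If $I$ is the augmentation ideal of $A$, the $R$-module $\omega:=I/I^2$ is called the \textbf{conormal module}. We use the following facts \cite{DG70}.
\begin{itemize}
\item[(G1)] A group scheme of finite type over a field is an equidimensional local complete intersection. Hence $J\to\Spec R$ is a local complete intersection morphism, and all its fibers have the same dimension.
\item[(G2)] The fiber over $\p$ is smooth if and only if its dimension equals that of $\omega\otimes k(\p)$. This always holds in characteristic zero.
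\item[(G3)] For a homomorphism of group schemes of finite type over a field, the dimensions of the kernel and the image add up to that of the source. A homomorphism of smooth groups is smooth if it is onto on Lie algebras.
\end{itemize}

\section{The equivariant $K$-homology of $\Omega G$}\label{sec:loopgroup}

In this section we identify the Pontryagin ring $K_0^T(\Omega G)$ with $A_G$ and show that it is finitely generated. With complex coefficients, such statements and the method of reduction to rank one are due to \cite{BFM05} and \cite{BFN18}. We give proofs because we need them over $\Z$. Here $G$ is any compact connected Lie group, and we write $R=R(T)$, $\Lambda=\Lambda_G$ and $r=\rank G$.

Since $K_0^T(\Omega G)$ is free, multiplication and the diagonal make it a cocommutative Hopf algebra over $R$. We have $(\Omega G)^T=\Omega T\simeq\Lambda$. Lemma~\ref{lem:localization} at the zero ideal therefore gives
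\begin{equation}\label{eq:generic}
R[\Lambda]\subseteq K_0^T(\Omega G)\subseteq Q\otimes_RK_0^T(\Omega G)=Q[\Lambda],
\end{equation}
where $y^\lambda$ is the class of the fixed point $\lambda$. In particular the ring is commutative. For a root $\alpha$ put
\[
u_\alpha:=\frac{y^{\alpha^\vee}-1}{1-e^\alpha}\in Q[\Lambda].
\]
We begin with semisimple rank one, which is the homological counterpart of \cite{HJSa,HJSb}.

\begin{lemma}\label{lem:rankone}
If the only roots of $G$ are $\pm\alpha$, then $K_0^T(\Omega G)=R[\Lambda][u_\alpha]$.
\end{lemma}

\begin{proof}
The components of $\Omega_\poly G$ are translates of $\Omega_\poly SU(2)$ by elements of $\Lambda$. So it suffices to show that $K_0^T(\Omega SU(2))=R[y^{\pm1}][u_\alpha]$, where $y=y^{\alpha^\vee}$.

There is one cell of each complex dimension $n\geq0$, and its weights are $\pm\alpha$. Let $m_n\alpha^\vee$ be its origin and $b_n$ its basis element. Then $m_0=0$, and $\{m_0,\dots,m_n\}$ is a set of consecutive integers with $m_n$ at one end. The origin of a representation sphere represents the Euler class times the Thom generator. Hence $b_n$ lies in the $Q$-span of $y^{m_0},\dots,y^{m_n}$, and the coefficient of $y^{m_n}$ in $b_n$ is a unit of $R$ times $(1-e^\alpha)^{-n}$.

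We may take $b_0=1$ and choose $b_1$ to have augmentation zero. Then $b_1$ is a unit times $(y^{\pm1}-1)/(1-e^\alpha)$, so $u_\alpha$ lies in $K_0^T(\Omega SU(2))$. Let $m=\min(m_0,\dots,m_n)$. The element $y^mu_\alpha^n$ lies in the $Q$-span of $y^{m_0},\dots,y^{m_n}$, and therefore in the $R$-span of $b_0,\dots,b_n$. Comparing coefficients of $y^{m_n}$ shows that its $b_n$-coefficient is a unit. These elements thus form a basis.
\end{proof}

For a prime $\p$ of $R$, let $\Phi_\p$ be the set of roots lying in $M_\p$. This is the root system of $L=(G^{T_\p})_0$, and $(\Omega G)^{T_\p}=\Omega L$. Lemmas~\ref{lem:localization} and~\ref{lem:rankone} give
\begin{equation}\label{eq:local}
K_0^T(\Omega G)_\p=
\begin{cases}
R_\p[\Lambda]&\text{if }\Phi_\p=\emptyset;\\
R_\p[\Lambda][u_\alpha]&\text{if }\Phi_\p=\{\pm\alpha\}.
\end{cases}
\end{equation}

\begin{proposition}\label{prop:A}
As subrings of $Q[\Lambda]$, we have $K_0^T(\Omega G)=A_G$.
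\end{proposition}

\begin{proof}
A flat module over the normal noetherian domain $R$ is the intersection of its localizations at the primes of height one. For such a prime, $\Phi_\p$ has rank at most one by Lemma~\ref{lem:localization}(2). The right-hand side of \eqref{eq:local} is then $(B_G)_\p$.
\end{proof}

\begin{proposition}\label{prop:fg}
The $R$-algebra $A_G$ is finitely generated.
\end{proposition}

\begin{proof}
Choose a finite set $\Sigma$ which generates the monoid of dominant cocharacters. Let $A'\subseteq A_G$ be the subalgebra generated by the finitely generated modules $K_0^T(F_\sigma)$, $\sigma\in\Sigma$. We show that $A'$ contains a valid choice of $b_\nu$ for every $\nu$.

Let $V_\nu\subseteq O_\lambda$ and write $\lambda=\lambda_1+\dots+\lambda_m$ with $\lambda_i\in\Sigma$. Take the closure of the inverse image of $V_\nu$ in the convolution variety. Let $Z$ be a $T$-equivariant resolution of this closure which is an isomorphism over its smooth locus. Since \eqref{eq:convolution} is an isomorphism over $O_\lambda$, the map $Z\to\overline{V_\nu}$ is an isomorphism over $V_\nu$. The fundamental class of $Z$ in $K_0^T(Z)$ therefore maps to the Thom generator of $\widetilde K_0^T(S^{V_\nu})$, so its image in $A_G$ is a choice of $b_\nu$. This image comes from
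\[
K_0^T(F_{\lambda_1}\times\dots\times F_{\lambda_m})=K_0^T(F_{\lambda_1})\otimes_R\dots\otimes_RK_0^T(F_{\lambda_m}),
\]
and so it lies in $A'$.
\end{proof}

Together with \eqref{eq:generic} and (G1), this proves the following.

\begin{corollary}\label{cor:J}
The scheme $J_G=\Spec A_G$ is a flat commutative group scheme of finite type over $R(T)$. It is a local complete intersection of relative dimension $\rank G$.\qed
\end{corollary}

\section{Computation of the conormal module of $J_H$}\label{sec:conormal}

The goal of this section is to prove that $J_H$ is smooth when $\pi_1(H)$ is torsion-free. This is a counterpart for loop groups of the computations of $K^*(H)$ by Hodgkin \cite{Hod67} and of $K^*_H(H)$ by Brylinski and Zhang \cite{BZ00}. Clarke \cite{Cla74} suggested that $K_*(\Omega H)$ should be simpler than $H_*(\Omega H)$, and smoothness is one way in which it is. Throughout the section $\pi_1(H)$ is torsion-free, $R=R(S)$ has fraction field $Q$, $\Lambda=\Lambda_H$ and $s=\rank H$.

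By the hypothesis on $\pi_1(H)$, the simple coroots extend to a basis $\lambda_1,\dots,\lambda_s$ of $\Lambda$, with the coroots listed first. In particular every coroot is primitive in $\Lambda$. Let $\varpi_1,\dots,\varpi_s$ be the dual basis, and let $\chi_i$ be the irreducible character with highest weight $\varpi_i$. If $l$ is the semisimple rank, then
\[
R(H)=\Z[\chi_1,\dots,\chi_l,\chi_{l+1}^{\pm1},\dots,\chi_s^{\pm1}].
\]
Evaluation on the $\chi_i$ thus identifies the module $\Der(R(H),R)$ of derivations with $R^s$. For $\lambda\in\Lambda$, let $\partial_\lambda$ be the derivation of $R$ given by $\partial_\lambda e^\mu=\langle\mu,\lambda\rangle e^\mu$. The second part of the next lemma is Steinberg's Jacobian formula \cite[\S8]{Ste65}.

\begin{lemma}\label{lem:jacobian}
\begin{enumerate}
\item For $\chi\in R(H)$ and a root $\alpha$, the element $\partial_{\alpha^\vee}\chi$ is divisible by $1-e^\alpha$.
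\item The determinant $\det(\partial_{\lambda_j}\chi_i)$ is a unit of $R$ times $\prod_{\alpha>0}(1-e^\alpha)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The element $\partial_{\alpha^\vee}\chi$ changes sign under the reflection $s_\alpha$. It is therefore a sum of terms $e^\mu-e^{s_\alpha\mu}$, which proves (1). The determinant is $W$-alternating. It contains $e^\rho$ with coefficient $1$, where $\rho=\sum_i\varpi_i$, and all its other weights are smaller than $\rho$. No smaller weight is strictly dominant, so the determinant is the Weyl denominator $e^\rho\prod_{\alpha>0}(1-e^{-\alpha})$.
\end{proof}

Let $I_H$ be the augmentation ideal of $A_H$, and let $\omega_H=I_H/I_H^2$. This is a finitely generated $R$-module by Proposition~\ref{prop:fg}.

\begin{theorem}\label{thm:smooth}
There is an isomorphism $\delta:\omega_H\to\Der(R(H),R(S))$ which sends $y^\lambda-1$ to $\partial_\lambda$. The group scheme $J_H$ is smooth over $R(S)$.
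\end{theorem}

\begin{proof}
By \eqref{eq:generic} we have $Q\otimes\omega_H=Q\otimes\Lambda$, with $y^\lambda-1$ corresponding to $\lambda$. So the formula defines a map $\delta:\omega_H\to Q^s$. We examine it at three kinds of primes.

First suppose that $\Phi_\p$ has rank at most one, and use \eqref{eq:local}. If $\Phi_\p$ is empty, then $(\omega_H)_\p=R_\p\otimes\Lambda$. If $\Phi_\p=\{\pm\alpha\}$, extend $\alpha^\vee$ to a basis $\alpha^\vee,\lambda_2',\dots,\lambda_s'$ of $\Lambda$. Then $(\omega_H)_\p$ is generated by the $s$ elements $u_\alpha$ and $y^{\lambda'_j}-1$. It has rank $s$, so it is free on them, and $\delta(u_\alpha)=(1-e^\alpha)^{-1}\partial_{\alpha^\vee}$. In both cases Lemma~\ref{lem:jacobian} shows that $\delta$ maps $(\omega_H)_\p$ isomorphically onto $R_\p^s$. This applies to every prime of height one, so $\delta(\omega_H)\subseteq R^s$.

Next suppose that $k(\p)$ has characteristic zero. By (G2) and Nakayama's lemma, $(\omega_H)_\p$ is generated by $s$ elements, so it is free. The determinant of $\delta_\p$ lies in no prime of height one and is therefore a unit. Again $\delta_\p$ is an isomorphism.

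For each remaining prime, $k(\p)$ has positive characteristic and $\rank M_\p\geq2$. By Lemma~\ref{lem:localization}(2), such a prime has height at least three. Thus the kernel and cokernel of $\delta:\omega_H\to R^s$ are supported in codimension at least three.

By Corollary~\ref{cor:J}, near any point of the identity section $J_H$ is defined by $c$ equations in $s+c$ variables, for some $c$. Hence $\omega_H$ is locally the cokernel of a map $R^c\to R^{s+c}$. This map is injective because $\omega_H$ has rank $s$, so $\omega_H$ has projective dimension at most one. By the Auslander--Buchsbaum formula, the associated primes of a finitely generated $R$-module of projective dimension at most $n$ have height at most $n$. Applied to $\omega_H$, this shows that $\ker\delta=0$. The cokernel then has projective dimension at most two, so it vanishes as well.

We conclude that $\omega_H$ is free of rank $s$. By (G2) every fiber of the flat group scheme $J_H$ is smooth.
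\end{proof}

\section{Computation of $\Tor^{A_H}_*\bigl(K^S_0(\Omega G),R(S)\bigr)$}\label{sec:kernel}

We now compare the group schemes of the two groups. This section contains the main step of the proof.

\subsection{Preliminaries and general setup}

We allow a little more generality than in Theorem~\ref{thm:main}. Let $\varphi:H\to G$ be a homomorphism of compact connected Lie groups \emph{with finite kernel}, and assume that $\pi_1(H)$ is torsion-free. Choose maximal tori with $\varphi(S)\subseteq T$, and put $R=R(S)$, $r=\rank G$ and $s=\rank H$. By \eqref{eq:basechange},
\[
A_G^S:=K_0^S(\Omega G)=R\otimes_{R(T)}A_G ,
\]
and we set $J_G^S:=\Spec A_G^S$. The map $\Omega\varphi$ induces a homomorphism of Hopf algebras $\varphi_*:A_H\to A_G^S$. It sends $y^\lambda$ to $y^{\varphi\circ\lambda}$, and this determines it, by \eqref{eq:generic} and the freeness of $A_G^S$.

\begin{definition}
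Let $\varphi^\vee:J_G^S\to J_H$ be the homomorphism given by $\varphi_*$. We denote its kernel by $J_\varphi=\Spec A_\varphi$, so that
\[
A_\varphi=A_G^S\otimes_{A_H}R=A_G^S/\varphi_*(I_H)A_G^S .
\]
\end{definition}

\subsection{The dimension of the kernel}

The group scheme $J_\varphi$ is in general not flat over $R$, since the dimension of its fibers jumps. The next proposition says that the fibers can be large only over small sets, in every characteristic.

\begin{proposition}\label{prop:dimension}
For every prime $\p$ of $R$, the fiber of $J_\varphi$ over $\p$ has dimension at most $r-\dim S_\p$. Consequently $\dim(J_\varphi\otimes\F_\ell)\le r$ for every prime number $\ell$.
\end{proposition}

\begin{proof}
Let $k=k(\p)$, let $C$ be the identity component of $S_\p$, and let $L$ be the identity component of the centralizer of $\varphi(S_\p)$ in $G$. By Lemma~\ref{lem:localization}(1), the inclusion $\Omega L\subseteq\Omega G$ induces an isomorphism
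\begin{equation}\label{eq:fiber}
K_0^S(\Omega L)\otimes_Rk\cong A_G^S\otimes_Rk .
\end{equation}
The torus $\varphi(C)$ is central in $L$, and the center of $L$ meets $[L,L]$ in a finite group. Since $\varphi$ has finite kernel, so does the homomorphism of tori
\[
C\longrightarrow L\longrightarrow\bar L:=L/[L,L].
\]
Hence $\pi_1(C)\to\pi_1(\bar L)$ is injective. Both arrows are $S$-equivariant, with $S$ acting trivially on $C$ and on $\bar L$. Taking loops and $K$-homology, we obtain ring homomorphisms
\[
k[\pi_1(C)]\longrightarrow K_0^S(\Omega L)\otimes_Rk\longrightarrow k[\pi_1(\bar L)]
\]
whose composite is injective. By \eqref{eq:fiber}, the map $k[\pi_1(C)]\to A_G^S\otimes_Rk$ is injective.

This last map factors through $A_H\otimes_Rk$, because $C\subseteq H$. In other words, the composite
\[
(J_G^S)_k\xrightarrow{\ \varphi^\vee\ }(J_H)_k\longrightarrow\Spec k[\pi_1(C)]
\]
is dominant. The image of $\varphi^\vee$ over $k$ therefore has dimension at least $\dim C=\dim S_\p$. Since $(J_G^S)_k$ has dimension $r$, the first assertion follows from (G3).

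Consider an irreducible component of $J_\varphi\otimes\F_\ell$, with generic point lying over $\p$. Its dimension is at most $d(\p)+r-\dim S_\p$. This is at most $r$ by Lemma~\ref{lem:localization}(2).
\end{proof}

\subsection{Vanishing of the higher Tor groups}

\begin{theorem}\label{thm:tor}
We have $\Tor_i^{A_H}(A_G^S,R)=0$ for all $i>0$. The ring $A_\varphi$ has no $\Z$-torsion, and it is a local complete intersection over $\Z$ of pure relative dimension $r$.
\end{theorem}

\begin{proof}
The Tor groups are finitely generated $A_\varphi$-modules, so all the assertions can be checked at closed points of $J_\varphi$. Let $x$ be such a point. Its residue field is finite, say of characteristic $\ell$. Let $\mathcal O$ be the local ring of $J_G^S$ at $x$. The ring $R$ is smooth over $\Z$ of relative dimension $s$. By Corollary~\ref{cor:J}, $\mathcal O$ is therefore a complete intersection of dimension $r+s+1$. In particular it is Cohen--Macaulay.

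The point $\varphi^\vee(x)$ lies on the identity section of $J_H$. By Theorem~\ref{thm:smooth}, the ideal $I_H$ is generated at that point by a regular sequence $f_1,\dots,f_s$. The localized Tor groups are thus the Koszul homology groups of $\mathcal O$ with respect to $\varphi_*f_1,\dots,\varphi_*f_s$. By Proposition~\ref{prop:dimension},
\[
\dim\mathcal O/(\varphi_*f_1,\dots,\varphi_*f_s,\ell)\le r=\dim\mathcal O-(s+1).
\]
As $\mathcal O$ is Cohen--Macaulay, equality holds and $\varphi_*f_1,\dots,\varphi_*f_s,\ell$ is a regular sequence. The regularity of its first $s$ terms gives the vanishing of the Koszul homology and the complete intersection property. The last term shows that $\ell$ is not a zero divisor in the local ring of $J_\varphi$ at $x$. Every other prime number is a unit there.
\end{proof}

We also record the infinitesimal structure of $J_\varphi$.

\begin{proposition}\label{prop:lie}
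Suppose that $\pi_1(G)$ is torsion-free. Then the conormal module of $J_\varphi$ is the cokernel of the map
\[
\Der(R(H),R)\longrightarrow\Der(R(G),R)
\]
induced by restriction of characters. If $R(G)\to R(H)$ is onto, then $J_\varphi$ is smooth over $R$.
\end{proposition}

\begin{proof}
The conormal module of $J_\varphi$ is the cokernel of $\varphi_*:\omega_H\to R\otimes_{R(T)}\omega_G$. Theorem~\ref{thm:smooth}, applied to $H$ and to $G$, identifies the source and target with the two modules of derivations. The two maps agree on the elements $\partial_\lambda$, $\lambda\in\Lambda_H$. These span the source over the fraction field and the target is free, so the maps are equal.

If $R(G)\to R(H)$ is onto, the displayed map is dual to a surjection of free modules of differentials. Then $\varphi^\vee$ is onto on Lie algebras in every fiber. By (G3) and the fiberwise criterion for flatness, $\varphi^\vee$ is smooth, and hence so is its kernel.
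\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

It remains to relate $A_\varphi$ to the loop space. We keep the assumptions of Section~\ref{sec:kernel}. Let $PH$ be the group of paths in $H$ which start at the identity. It is $H$-equivariantly contractible, and evaluation at the endpoint is a principal $\Omega H$-bundle $PH\to H$. The next proposition is an equivariant form of the bar spectral sequence of Rothenberg and Steenrod.

\begin{proposition}\label{prop:bar}
Let $N$ be an $S$-space with an $S$-equivariant right action of $\Omega H$. There is a strongly convergent spectral sequence
\[
E^2_{p,*}=\Tor_p^{A_H}\bigl(K_*^S(N),R\bigr)\ \Longrightarrow\ K^S_{p+*}(N\times_{\Omega H}PH),
\]
whose edge homomorphism is induced by the inclusion of $N$.
\end{proposition}

\begin{proof}
Let $B$ be the fat realization of the bar construction with $n$-simplices $N\times(\Omega H)^n\times PH$. Multiplication defines an $S$-map $B\to N\times_{\Omega H}PH$.

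Let $C\subseteq S$ be topologically cyclic. Then $H^C$ is the centralizer of one element, so it is connected. A $C$-fixed point of $N\times_{\Omega H}PH$ lies over $H^C$. It can thus be written $[n,\xi]$ with $\xi$ a path in $H^C$, and then $n\in N^C$. Hence
\[
(N\times_{\Omega H}PH)^C=N^C\times_{\Omega(H^C)}P(H^C).
\]
The space $B^C$ is the corresponding homotopy orbit space. The two are weakly equivalent because $P(H^C)\to H^C$ is a principal bundle. By Lemma~\ref{lem:cyclic} we may compute with $B$.

Filter $B$ by skeleta. The K\"unneth formula of Section~\ref{subsec:cells} identifies $E^1$ with the bar complex $K_*^S(N)\otimes_RA_H^{\otimes n}$. Since $A_H$ is free over $R$, the homology of this complex is the stated Tor.
\end{proof}

We apply this to $N=\Omega G$, with $\Omega H$ acting through $\varphi$. Then $N\times_{\Omega H}PH$ is the homotopy fiber of $\varphi$,
\[
\Omega_\varphi:=\{(h,\gamma)\in H\times PG:\ \gamma(1)=\varphi(h)\}.
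\]
This is a topological group on which $H$ acts by conjugation, and it contains $\Omega G$ as a subgroup.

\begin{theorem}\label{thm:general}
Let $\varphi:H\to G$ be a homomorphism of compact connected Lie groups with finite kernel, with $\pi_1(H)$ torsion-free. Then
\[
K_1^S(\Omega_\varphi)=K_1^H(\Omega_\varphi)=0,\qquad
K_0^S(\Omega_\varphi)\cong A_\varphi,\qquad
K_0^H(\Omega_\varphi)\cong A_\varphi^W .
\]
Both rings are finitely generated, have no $\Z$-torsion, and are local complete intersections over $\Z$ of pure relative dimension $\rank G$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:tor}, the spectral sequence of Proposition~\ref{prop:bar} is concentrated on the line $p=0$ and in even degree. So $K_1^S(\Omega_\varphi)=0$, and the ring homomorphism $K_0^S(\Omega G)\to K_0^S(\Omega_\varphi)$ induces an isomorphism $A_\varphi\cong K_0^S(\Omega_\varphi)$. The stated properties of $A_\varphi$ were proved in Proposition~\ref{prop:fg} and Theorem~\ref{thm:tor}. Lemma~\ref{lem:descent} computes $K_*^H(\Omega_\varphi)$. It also shows that $A_\varphi$ is a finite free extension of $K_0^H(\Omega_\varphi)$, and the stated properties descend along such an extension.
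\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\varphi$ be the inclusion of $H$ in $G$. With $H$ acting on $G$ by conjugation, $G\to X$ is an equivariant fibration with fiber $H$. Projection of paths is therefore a weak $H$-equivalence $\Omega_\varphi\to\Omega X$. The pointwise product $\gamma\gamma'$ is naturally homotopic, with fixed endpoints, to $\gamma'$ followed by $\gamma\cdot\gamma'(1)$. The latter path projects to the concatenation of the two loops in $X$. The equivalence thus respects Pontryagin products, and Theorem~\ref{thm:general} gives (1), (2) and (3).

For (4) we use the universal coefficient spectral sequence
\begin{equation}\label{eq:uct}
\Ext^p_{R(H)}\bigl(K^H_q(Y),R(H)\bigr)\ \Longrightarrow\ K_H^{p+q}(Y)
\end{equation}
of \cite[Ch.~IV]{EKMM}. It applies provided that $KU_H\wedge Y_+$ can be built from copies of $KU_H$, which we check as follows. Each orbit of $S$ is a product of unit circles in characters. By the Thom isomorphism, $KU_S\wedge Y_+$ is built from copies of $KU_S$. Hence $KU_H\wedge(H/S\times Y)_+$ is built from copies of $KU_H\wedge(H/S)_+$. The latter is a finite free $KU_H$-module by the facts recalled in Section~\ref{sec:intro}, so $KU_H\wedge Y_+$ is a retract of a module of the required kind.

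Under the hypotheses of (4), Proposition~\ref{prop:lie} and faithfully flat descent show that $K_0^H(\Omega X)$ is smooth over $R(H)$. As a countably presented flat module, it has projective dimension at most one \cite{Laz69}. Since $K_1^H(\Omega X)=0$, the spectral sequence \eqref{eq:uct} shows that the evaluation map
\[
K_H^0(\Omega X)\longrightarrow\Hom_{R(H)}\bigl(K_0^H(\Omega X),R(H)\bigr)
\]
is bijective. Finally, $K_0^H(\Omega X)$ is a quotient Hopf algebra of $K_0^H(\Omega G)$, whose coproduct is induced by the diagonal. The evaluation map is therefore multiplicative.
\end{proof}

\begin{corollary}\label{cor:cover}
Let $H'$ be any closed connected subgroup of $G$. There are a finite cover $H$ of $H'$ and an $H$-equivariant finite cover of $\Omega(G/H')$ for which the conclusions of Theorem~\ref{thm:general} hold. This applies in particular to every simply connected compact symmetric space.
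\end{corollary}

\begin{proof}
Choose a finite cover $H\to H'$ by the product of a torus and a simply connected group, and let $\varphi:H\to G$ be the composite. The space $\Omega(G/H')$ is equivalent to the homotopy fiber of $H'\to G$, and $\Omega_\varphi$ is the pullback of the covering $H\to H'$ to this fiber.
\end{proof}

\begin{corollary}\label{cor:free}
Let $X=G/H$ be as in Theorem~\ref{thm:main}, and let $LX$ be its free loop space. Then $K_*^G(LX)\cong K^H_{*-\dim X}(\Omega X)$. In particular $K_*^G(LX)$ has no $\Z$-torsion and is concentrated in the parity of $\dim X$.
\end{corollary}

\begin{proof}
We have $LX=G\times_H\Omega X$. The Wirthm\"uller isomorphism \cite{May96} gives $K_*^G(LX)\cong\widetilde K_*^H(\Omega X_+\wedge S^{\mathfrak g/\mathfrak h})$. Since $\pi_1(H)$ is torsion-free, each homomorphism $\pi_1(H)\to\Z/2$ lifts to $\Z$, so every real representation of $H$ is $\mathrm{Spin}^c$. The Thom isomorphism completes the proof.
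\end{proof}

\section{Examples}\label{sec:examples}

For unitary groups the theorem gives generators and relations. Write $R(T)=\Z[z_1^{\pm1},\dots,z_n^{\pm1}]$ and $P(x)=\prod_i(x-z_i)$, and let $y_1,\dots,y_n$ correspond to the standard basis of $\Lambda_{U(n)}$. The next lemma is the usual description of the regular centralizer of $GL_n$.

\begin{lemma}\label{lem:unitary}
For an $R(T)$-algebra $B$ we have $J_{U(n)}(B)=(B[x]/P)^\times$. The function $y_i$ sends $f$ to $f(z_i)$.
\end{lemma}

\begin{proof}
Put $f=a_0+a_1x+\dots+a_{n-1}x^{n-1}$. The unit group is represented by the flat algebra $R(T)[a_0,\dots,a_{n-1}][\prod_if(z_i)^{-1}]$, which embeds in $Q[y_1^{\pm1},\dots,y_n^{\pm1}]$ through $y_i=f(z_i)$. A prime $\p$ of height one contains $z_i-z_j$ for at most one pair $i<j$. By Newton interpolation, the localization at $\p$ is generated by the $y_k^{\pm1}$ together with $(y_i-y_j)/(z_i-z_j)$ for that pair. This agrees with \eqref{eq:local}, and we conclude as in Proposition~\ref{prop:A}.
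\end{proof}

\begin{example}[Partial flag manifolds]
Let $G=U(n)$ and $H=U(n_1)\times\dots\times U(n_m)$ with $\sum n_i=n$. Let $P=P_1\cdots P_m$ be the corresponding factorization over $R(H)$. The homomorphism $\varphi^\vee$ sends $f$ to its residues modulo the $P_i$. Writing an element of the kernel as $1+g$, with $g=\sum_{j<n}a_jx^j$, we find
\[
K_*^H\bigl(\Omega(G/H)\bigr)\cong R(H)[a_0,\dots,a_{n-1}]/I,
\]
where $I$ is generated by the $n$ coefficients of the remainders of $g$ modulo $P_1,\dots,P_m$. For $H=T$ this is the formula in Section~\ref{sec:intro}. For the $2$-sphere $U(2)/T$ it is $R(T)[a_1]/((z_1-z_2)a_1)$.
\end{example}

\begin{example}[Symmetric tensors]
Let $E$ be a commutative algebra which is free of rank $n$ over a ring $R$, and let $N$ be its norm form. The unit group of $E$ has coordinate ring $\mathrm{Sym}(E^*)[N^{-1}]$. The part of degree zero is the direct limit of the coalgebras $\mathrm{Sym}^{nk}(E^*)$ under multiplication by $N$. Its dual algebra is
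\begin{equation}\label{eq:symmetric}
\varprojlim_k\ \bigl(E^{\otimes nk}\bigr)^{S_{nk}} .
\end{equation}
By Lemma~\ref{lem:unitary}, the ring $K^0_{SU(2)}(\Omega SU(2))$ is the case $E=R(SU(2))[x]/(x^2-vx+1)$, where $v$ is the standard representation. Here $N=a_0^2+va_0a_1+a_1^2$, and \eqref{eq:symmetric} is the description given in \cite{HJSb}.

Now let $G=U(2n)$ and $H=Sp(n)$, for which $R(G)\to R(H)$ is onto. Let $z_i^{\pm1}$ be the weights of $\C^{2n}$, and put
\[
E=R(Sp(n))[w]\big/\textstyle\prod_{i=1}^n(w-z_i-z_i^{-1}).
\]
The substitution $w=x+x^{-1}$ makes the unit group of $E\otimes R(S)$ a flat closed subgroup of $J_G^S$. Its generic fiber is defined by $f(z_i)=f(z_i^{-1})$, and so is that of $J_\varphi$. Since $J_\varphi$ is also flat, the two subgroups coincide. The grading by degree corresponds to the components of $\Omega(G/H)$. By Theorem~\ref{thm:main}(4), the ring $K^0_{Sp(n)}\bigl(\Omega(SU(2n)/Sp(n))\bigr)$ is given by \eqref{eq:symmetric} for this $E$.
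\end{example}

\begin{example}[The hypothesis on $\pi_1(H)$]\label{ex:Wu}
Let $G=SU(3)$, $H=SO(3)$ and $S=SO(2)$, with $R(S)=\Z[t^{\pm1}]$. For $\p=(1+t)$ the subgroup $C=S_\p$ has order two, and $H^C\cong O(2)$ and $G^C\cong U(2)$. The non-identity component of $H^C$ is a single orbit $S/C$. The part of $\Omega_\varphi^C$ lying over it is open and closed, and is equivalent to $S/C\times\Omega U(2)$. It contributes the summand $R(C)\otimes K_0(\Omega U(2))$ to $K_1^S(\Omega_\varphi^C)$, and this summand survives localization at $\p$. By Lemma~\ref{lem:localization}, $K_1^S\bigl(\Omega(SU(3)/SO(3))\bigr)\neq0$.
\end{example}

\end{document}
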